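\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\IS}{\mathrm{IS}}

\begin{document}

\title[Inverse Santal\'o inequalities and the Log-Sobolev deficit]{Inverse Santal\'o inequalities and the Gaussian Log-Sobolev deficit: an elementary proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gozlan's theorem that functional inverse Santal\'o inequalities are equivalent to lower bounds on the deficit in the Gaussian logarithmic Sobolev inequality. The theory of moment measures is replaced by an induction on the dimension, whose step is one integration by parts on the line. Beyond basic real and convex analysis, only Kantorovich duality is used. The argument also shows that the deficit bounds hold without log-concavity, and that in the symmetric and unconditional cases only one of the two measures needs the symmetry.
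\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove by elementary means the main theorem of \cite{Goz}, which translates lower bounds on the functional volume product into reinforcements of the Gaussian logarithmic Sobolev inequality.

Mahler's problem asks for the least value of the product of the volumes of a convex body of $\R^n$ and of its polar. Its functional version was studied by Klartag and Milman \cite{KM05} and by Fradelizi and Meyer \cite{FM08a,FM08b}. To state it, let $\F(\R^n)$ be the class of lower semicontinuous convex functions $f:\R^n\to\R\cup\{+\infty\}$ that are not identically $+\infty$, and write $f^*(y)=\sup_x\{x\cdot y-f(x)\}$. Throughout, $G$ is one of the three groups
\[
\{\mathrm{Id}\},\qquad \{\pm\mathrm{Id}\},\qquad \{\mathrm{diag}(\pm1,\ldots,\pm1)\}.
\]
A $G$-invariant function or measure is thus arbitrary, symmetric or unconditional, respectively.

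\begin{definition}
Given $c>0$, the inverse Santal\'o inequality $\IS_{n,G}(c)$ is the assertion that
\[
\int e^{-f}\,dx\int e^{-f^*}\,dx\geq c^n
\]
for every $G$-invariant $f\in\F(\R^n)$ for which both integrals are positive.
\end{definition}

These three inequalities are called $\IS_n(c)$, $\IS_{n,s}(c)$ and $\IS_{n,u}(c)$ in \cite{Goz}. The first holds with some absolute constant $c$ \cite{KM05,FM08b}, and the third with $c=4$ \cite{FM08a,FM08b}. Taken in all dimensions, the first with $c=e$ and the second with $c=4$ are equivalent to the two Mahler conjectures \cite{FM08a}. Proofs of these conjectures have recently been announced in \cite{OAIa,OAIb}. None of these results is used below.

Let $\gamma_n$ be the standard Gaussian measure. We call a measurable function ACL if, on almost every line parallel to a coordinate axis, it is absolutely continuous on all segments. For a probability measure $d\eta=h\,d\gamma_n$, set
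\[
H(\eta|\gamma_n)=\int h\log h\,d\gamma_n,\qquad I(\eta|\gamma_n)=4\int|\nabla\sqrt h|^2\,d\gamma_n,
\]
with $I(\eta|\gamma_n)=+\infty$ if $\sqrt h$ has no ACL version. When the entropy is finite, the deficit in the inequality of Gross \cite{Gro75} is
\[
\delta_n(\eta)=\tfrac12I(\eta|\gamma_n)-H(\eta|\gamma_n).
\]
On the set $\mathcal P_2(\R^n)$ of probability measures with a finite second moment, we use the two transport costs
\[
W_2^2(\nu_1,\nu_2)=\inf\E|Y_1-Y_2|^2,\qquad \T(\nu_1,\nu_2)=\sup\E[Y_1\cdot Y_2],
\]
where $Y_1\sim\nu_1$ and $Y_2\sim\nu_2$. A function $V\in\F(\R^n)$ is \emph{essentially continuous} if its discontinuity points, as a map into $\R\cup\{+\infty\}$, form an $\mathcal H_{n-1}$-null set. The \emph{moment measure} of a log-concave probability measure $d\eta=e^{-V}dx$ is $(\nabla V)_\#\eta$.

\begin{theorem}[Gozlan \cite{Goz}]\label{thm:main}
For $c>0$, $n\geq1$ and each of the three groups $G$, the following are equivalent.
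\begin{itemize}
\item[(i)] The inequality $\IS_{n,G}(c)$ holds.
\item[(ii)] Whenever $d\eta_i=e^{-V_i}dx$, $i=1,2$, are $G$-invariant probability measures with essentially continuous $V_i\in\F(\R^n)$ and with moment measures $\nu_i\in\mathcal P_2(\R^n)$,
\begin{equation}\label{eq:main}
\delta_n(\eta_1)+\delta_n(\eta_2)\geq\tfrac12W_2^2(\nu_1,\nu_2)-n\log(2\pi/c).
\end{equation}
\end{itemize}
\end{theorem}

Since $H$ and $I$ are additive on products, the left side of \eqref{eq:main} is also $\delta_{2n}(\eta_1\otimes\eta_2)$.

Our proof of (i) $\Rightarrow$ (ii) gives more at no extra cost. If $\rho\geq0$ is ACL, put $S_\rho=-\nabla\rho/\rho$ on $\{\rho>0\}$ and $S_\rho=0$ elsewhere. The zeros of $\rho$ are minima, so $\rho S_\rho=-\nabla\rho$ almost everywhere. Let $\D(\R^n)$ be the set of probability measures $\eta$ such that $H(\eta|\gamma_n)$ and $I(\eta|\gamma_n)$ are finite. Such an $\eta$ has an ACL Lebesgue density $\rho$, and we call $\nu=(S_\rho)_\#\eta$ its \emph{score measure}. For the measures in (ii), this is the moment measure (Lemma \ref{lem:lc}).

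\begin{theorem}\label{thm:general}
Assume $\IS_{n,G}(c)$. Let $\eta_1,\eta_2\in\D(\R^n)$, with $\eta_2$ invariant under $G$. Then their score measures $\nu_1,\nu_2$ belong to $\mathcal P_2(\R^n)$, and \eqref{eq:main} holds.
\end{theorem}

Here is the idea of the proofs. Write $H(\eta|\Leb)=\int\rho\log\rho\,dx$. Expanding squares turns \eqref{eq:main} into
\begin{equation}\label{eq:ET}
n\log c\leq\T(\nu_1,\nu_2)-H(\eta_1|\Leb)-H(\eta_2|\Leb)-2n.
\end{equation}
The link with the volume product is the Euclidean logarithmic Sobolev inequality
\begin{equation}\label{eq:LS}
\log\int e^{-g}\,dx\leq\int g^*\,d\nu-H(\eta|\Leb)-n.
\end{equation}
Adding two copies of \eqref{eq:LS}, for a pair of Kantorovich potentials $f$ and $f^*$, gives (i) $\Rightarrow$ (ii). The converse holds because \eqref{eq:LS} is an equality when $g$ is convex and Lipschitz and $\rho$ is proportional to $e^{-g}$.

Let us compare this with earlier work. In \cite{Goz}, the implication (ii) $\Rightarrow$ (i) comes from a duality theorem for the functional $f\mapsto-\log\int e^{-f^*}dx$. Fradelizi, Gozlan and Zugmeyer \cite[Section 2]{FGZ} found a much shorter argument, which tests \eqref{eq:ET} on densities proportional to $e^{-f}$ and $e^{-f^*}$. We follow their idea, with one small change. The two test potentials need not be conjugate to each other, so the Lipschitz truncation already used in \cite{Goz} can replace their two-step regularization.

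Our main simplification concerns (i) $\Rightarrow$ (ii), which both \cite{FGZ} and \cite{OAIb} quote from \cite{Goz}. We keep from \cite{Goz} the formulation \eqref{eq:ET} and the use of Kantorovich duality. The rest of the proof there relies on the existence and the variational characterization of moment measures, due to Cordero-Erausquin and Klartag \cite{CEK15} and to Santambrogio \cite{San16}. We replace all of this by a direct proof of \eqref{eq:LS}.

Inequality \eqref{eq:LS} itself is known. Versions for regular data are in \cite{AGK04} and \cite[Theorem 3.6]{Gen08}. For essentially continuous log-concave densities it amounts to \cite[Theorem 8]{CEK15}, proved with the Brenier map and Aleksandrov second derivatives. For positive log-concave densities, \cite[Theorem 4.1]{CLR} obtains it by differentiating the Pr\'ekopa--Leindler inequality and approximating. Our proof combines the transport argument of Cordero-Erausquin \cite{CE02} with Knothe's idea \cite{Kno57} of moving one coordinate at a time. We arrange it as an induction, as in the classical proof of the Pr\'ekopa--Leindler inequality. No transport map on $\R^n$ is then constructed, and the density is never regularized, because the assumptions on it pass to almost every slice. Finally, the fact that one symmetric measure suffices was observed for $n=1$ and $c=4$ in \cite[Section 3.1]{FGZ}.

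Section \ref{sec:LS} establishes the inequality behind \eqref{eq:LS}. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:general} and \ref{thm:main}.

\section{A Euclidean logarithmic Sobolev inequality}\label{sec:LS}

\subsection{Integration by parts}
Let $\rho\geq0$ be ACL, and let $\theta:\R\to\R$ be non-decreasing and absolutely continuous on segments. If $\theta(x_i)\rho$ and $\theta(x_i)\partial_i\rho$ are integrable on $\R^n$, then
\begin{equation}\label{eq:IBP}
\int\theta'(x_i)\rho\,dx=-\int\theta(x_i)\,\partial_i\rho\,dx.
\end{equation}
Indeed, on almost every line in the $i$-th direction, $\theta\rho$ is integrable, so it tends to $0$ along some sequences $a_k\downarrow-\infty$ and $b_k\uparrow+\infty$. Integrate by parts on $[a_k,b_k]$, let $k\to\infty$, and integrate over the lines. On the left side, the last two steps are justified by $\theta'\rho\geq0$.

\subsection{Induction on the dimension}
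Call $\rho:\R^n\to[0,\infty)$ \emph{admissible} if it is ACL and $\rho$, $|\nabla\rho|$ and $\rho\log\rho$ are integrable.

\begin{proposition}\label{prop:LS}
Let $g$ be continuous and real valued on the cube $[-R,R]^n$, $R>0$, and equal to $+\infty$ outside. Let $\rho$ be admissible, and put $Z=\int e^{-g}\,dx$ and $M=\int\rho\,dx$. If $M>0$, then
\begin{equation}\label{eq:hom}
\int\big(g^*(S_\rho)-\log\rho\big)\rho\,dx\geq M\Big(n+\log\frac ZM\Big).
\end{equation}
\end{proposition}

\begin{proof}
The integrand is integrable because $g^*$ is Lipschitz. We argue by induction, starting from $n=0$. There the space is a point of mass one, $M=\rho$ and $g^*=-g=\log Z$, so \eqref{eq:hom} is an equality.

Let $n\geq1$. Consider the slices $\rho_t=\rho(t,\cdot)$ and $g_s=g(s,\cdot)$ on $\R^{n-1}$, and the masses
\[
m(t)=\int\rho_t\,dx',\qquad z(s)=\int e^{-g_s}\,dx'.
\]
By Fubini's theorem, $\rho_t$ is admissible for almost every $t$. Define $T:\R\to[-R,R]$ by
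\[
\frac1Z\int_{-R}^{T(t)}z(s)\,ds=\frac1M\int_{-\infty}^tm(u)\,du.
\]
On $[-R,R]$ the function $z$ is continuous and positive, so its primitive has a $C^1$ inverse. Hence $T$ is non-decreasing and absolutely continuous, and $z(T)T'=(Z/M)\,m$ almost everywhere. For almost every $t$ with $m(t)>0$, it follows that
\begin{equation}\label{eq:jac}
\log\frac{z(T(t))}{m(t)}=\log\frac ZM-\log T'(t)\geq\log\frac ZM+1-T'(t).
\end{equation}

Restricting the supremum that defines $g^*$ to points with first coordinate $T(t)$ gives
\[
g^*(y_1,y')\geq T(t)\,y_1+(g_{T(t)})^*(y'),\qquad (y_1,y')\in\R\times\R^{n-1}.
\]
We use this at $y=S_\rho(t,x')$, for which $y'=S_{\rho_t}(x')$. We then apply the induction hypothesis to $\rho_t$ and $g_{T(t)}$, and finally \eqref{eq:jac}. For almost every $t$ with $m(t)>0$, this yields
\begin{align*}
\int\big[\big(g^*(S_\rho)-\log\rho\big)\rho\big](t,x')\,dx'
&\geq-T(t)\int\partial_1\rho(t,x')\,dx'+m(t)\Big(n-1+\log\frac{z(T(t))}{m(t)}\Big)\\
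&\geq-T(t)\int\partial_1\rho(t,x')\,dx'-T'(t)m(t)+m(t)\Big(n+\log\frac ZM\Big).
\end{align*}
For almost every $t$ with $m(t)=0$, the first and last expressions both vanish. Now integrate in $t$. Since $T$ is bounded, \eqref{eq:IBP} applies with $\theta=T$, and the two terms containing $T$ cancel. What remains is \eqref{eq:hom}.
\end{proof}

\section{The deficit and inverse Santal\'o inequalities}\label{sec:proofs}

\subsection{Lebesgue version of the deficit bound}

\begin{lemma}\label{lem:leb}
Let $\eta\in\D(\R^n)$ have density $\rho$ and score measure $\nu$. Then $\rho$ is admissible, $\nu\in\mathcal P_2(\R^n)$, and
\begin{gather}
\int x\cdot S_\rho\,d\eta=n,\label{eq:n}\\
\delta_n(\eta)=\frac12\int|y|^2\,d\nu-H(\eta|\Leb)-n-\frac n2\log(2\pi).\label{eq:delta}
\end{gather}
\end{lemma}

\begin{proof}
Let $h=d\eta/d\gamma_n$. Integrating Young's inequality $h|x|^2/4\leq e^{|x|^2/4}+h\log h-h$ against $\gamma_n$ shows that $\eta\in\mathcal P_2(\R^n)$. Since $\rho=(2\pi)^{-n/2}e^{-|x|^2/2}h$, the function $\rho\log\rho$ is integrable, and $2\nabla\sqrt h=(x-S_\rho)\sqrt h$ almost everywhere. Therefore
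\[
H(\eta|\gamma_n)=H(\eta|\Leb)+\frac12\int|x|^2\,d\eta+\frac n2\log(2\pi),\qquad I(\eta|\gamma_n)=\int|S_\rho-x|^2\,d\eta.
\]
So $S_\rho\in L^2(\eta)$, and $(1+|x|)|\nabla\rho|$ is integrable by the Cauchy--Schwarz inequality. Summing \eqref{eq:IBP} over $i$, with $\theta(t)=t$, gives \eqref{eq:n}. Expanding $|S_\rho-x|^2$ then gives \eqref{eq:delta}.
\end{proof}

We draw two consequences. First, with $q(x)=|x|^2/2$, we have
\begin{equation}\label{eq:TW}
\T(\nu_1,\nu_2)=\int q\,d\nu_1+\int q\,d\nu_2-\tfrac12W_2^2(\nu_1,\nu_2).
\end{equation}
By \eqref{eq:delta}, \emph{the inequalities \eqref{eq:main} and \eqref{eq:ET} are thus equivalent for any $\eta_1,\eta_2\in\D(\R^n)$.}

Second, \emph{\eqref{eq:LS} holds for every $\eta\in\D(\R^n)$ and every continuous $g:\R^n\to\R$.} Indeed, setting $g$ equal to $+\infty$ outside $[-R,R]^n$ can only decrease $g^*$. So it suffices to apply Proposition \ref{prop:LS} with $M=1$ and let $R\to\infty$.

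\subsection{From inverse Santal\'o inequalities to the deficit}
The Kantorovich duality theorem \cite[Theorem 1.3]{Vil03} states that
\[
\tfrac12W_2^2(\nu_1,\nu_2)=\sup\Big\{\int\varphi\,d\nu_1+\int\psi\,d\nu_2\Big\},
\]
where the supremum is over bounded continuous $\varphi,\psi$ with $\varphi(x)+\psi(y)\leq\frac12|x-y|^2$ for all $x,y$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:leb}, $\nu_1,\nu_2\in\mathcal P_2(\R^n)$. The density $\rho_2$ of $\eta_2$ satisfies $S_{\rho_2}(\sigma x)=\sigma S_{\rho_2}(x)$ almost everywhere for $\sigma\in G$, so $\nu_2$ is $G$-invariant.

Take $\varphi,\psi$ as above, and put
\[
f=(q-\varphi)^*,\qquad \bar f=\frac1{|G|}\sum_{\sigma\in G}f\circ\sigma.
\]
Then $f\leq q-\psi$ and $f^*\leq q-\varphi$. Since $q^*=q$, each of the convex functions $f,f^*,\bar f,\bar f^*$ differs from $q$ by a bounded function, and is therefore finite and continuous. Convexity of the exponential gives $\int e^{-\bar f}\,dx\leq\int e^{-f}\,dx$, and invariance gives $\int\bar f\,d\nu_2=\int f\,d\nu_2$.

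Apply $\IS_{n,G}(c)$ to $\bar f$, and then \eqref{eq:LS} to the pairs $(\eta_1,f)$ and $(\eta_2,\bar f^*)$:
\begin{align*}
n\log c&\leq\log\int e^{-f}\,dx+\log\int e^{-\bar f^*}\,dx\\
&\leq\int f^*\,d\nu_1+\int\bar f\,d\nu_2-H(\eta_1|\Leb)-H(\eta_2|\Leb)-2n\\
&\leq\int(q-\varphi)\,d\nu_1+\int(q-\psi)\,d\nu_2-H(\eta_1|\Leb)-H(\eta_2|\Leb)-2n.
\end{align*}
Taking the infimum over $(\varphi,\psi)$ and using \eqref{eq:TW} gives \eqref{eq:ET}, hence \eqref{eq:main}.
\end{proof}

\subsection{Log-concave measures and the converse implication}
We need two standard facts (compare \cite[Section 2]{CEK15} and \cite{Goz}), and include their proofs.

\begin{lemma}\label{lem:lc}
Let $V\in\F(\R^n)$ satisfy $0<\int e^{-V}\,dx<\infty$.
\begin{itemize}
\item[(a)] There are $a,b>0$ such that $V(x)\geq a|x|-b$ for all $x$.
\item[(b)] Suppose that $V$ is essentially continuous and that $d\eta=e^{-V}dx$ is a probability measure with moment measure $\nu\in\mathcal P_2(\R^n)$. Then $\eta\in\D(\R^n)$, and its score measure is $\nu$.
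\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x_0$ be an interior point of $\{V<\infty\}$. The convex set $\{V\leq V(x_0)+1\}$ has non-empty interior and finite volume, so it lies in an open ball of some radius $r$ around $x_0$. Outside this ball, $V(x)\geq V(x_0)+|x-x_0|/r$ by convexity. Inside it, $V$ is bounded below by lower semicontinuity.

(b) The projections of an $\mathcal H_{n-1}$-null set on the coordinate hyperplanes are null. So $e^{-V/2}$ is continuous on almost every line parallel to an axis. On such a line, it is locally Lipschitz on the open interval where it is positive, monotone near the endpoints of this interval, and zero elsewhere. By monotone convergence, it is the integral of its derivative up to these endpoints. Hence $e^{-V/2}$ is ACL, and $I(\eta|\gamma_n)=\int|\nabla V-x|^2\,d\eta$. This quantity and $H(\eta|\gamma_n)$ are finite, by (a) and the assumption on $\nu$. Finally, $S_{e^{-V}}=\nabla V$ holds $\eta$-almost everywhere.
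\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:general} and Lemma \ref{lem:lc}(b) give (i) $\Rightarrow$ (ii).

Assume (ii). Let $f\in\F(\R^n)$ be $G$-invariant, put $f_1=f$ and $f_2=f^*$, and suppose that both integrals $\int e^{-f_i}\,dx$ are positive. We may also suppose that they are finite, since otherwise their product is infinite. By Lemma \ref{lem:lc}(a), there are $a,b>0$ with $f_i(x)\geq a|x|-b$ for $i=1,2$. Thus $f_i^*(y)\leq b$ for $|y|\leq a$. For $R\geq a$, define
\[
U_i(x)=\max_{y\in[-R,R]^n}\{x\cdot y-f_i^*(y)\},\qquad Z_i=\int e^{-U_i}\,dx,\qquad d\eta_i=\frac{e^{-U_i}}{Z_i}\,dx.
\]
The function $U_i$ is convex, Lipschitz and $G$-invariant. It satisfies $U_i(x)\geq a|x|-b$, and it increases to $f_i^{**}=f_i$ as $R\to\infty$.

A maximizer $y$ in the definition of $U_i(x)$ is a subgradient of $U_i$ at $x$, so it equals $\nabla U_i(x)$ for almost every $x$. Hence the moment measure $\nu_i$ of $\eta_i$ is supported in the cube, and $\eta_i\in\D(\R^n)$ by Lemma \ref{lem:lc}(b). Moreover, by \eqref{eq:n},
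\[
\int f_i^*\,d\nu_i=\int\big(x\cdot\nabla U_i-U_i\big)\,d\eta_i=n+H(\eta_i|\Leb)+\log Z_i.
\]
Since $y_1\cdot y_2\leq f^*(y_1)+f(y_2)=f_1^*(y_1)+f_2^*(y_2)$, we get
\[
\T(\nu_1,\nu_2)\leq2n+H(\eta_1|\Leb)+H(\eta_2|\Leb)+\log(Z_1Z_2).
\]
Assumption (ii) applies to $\eta_1,\eta_2$, and in the form \eqref{eq:ET} it gives $Z_1Z_2\geq c^n$. As $R\to\infty$, $Z_i$ tends to $\int e^{-f_i}\,dx$ by dominated convergence. This proves (i).
\end{proof}

\end{document}
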